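\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}

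\title{Gaussian Decay of Higher Rank Bergman Kernels without Analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a holomorphic line bundle over a compact complex manifold, with an arbitrary smooth positive metric $h$, and let $G$ be a holomorphic vector bundle of rank at least two. We prove that, for a Baire generic metric on $G$ and near any given point, infinitely many of the Bergman kernels of $G\otimes L^k$ satisfy the Gaussian off-diagonal bound known for real analytic data. The constant in the exponent is arbitrarily close to that of the flat model. On abelian varieties we obtain the bound globally when $h$ is $C^2$-close to a flat metric. Thus, in higher rank, exponential decay along a subsequence puts no restriction on the regularity of $h$. This is the opposite of what Zelditch conjectured for line bundles.
\end{abstract}

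\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$ with a smooth volume form $dV$, and let $L$ be a holomorphic line bundle over $X$ with a smooth Hermitian metric $h$ of positive curvature. Locally $h=e^{-\phi}$, and we write $d$ for the distance of the K\"ahler metric $\sum \phi_{j\bar l}\,dz_j\,d\bar z_l$. Let $G$ be a holomorphic vector bundle of rank $r$ with a smooth Hermitian metric $H$. If $\{s_i\}$ is a basis of $H^0(X,G\otimes L^k)$ that is orthonormal for
\[
(\cdot,\cdot)=\int_X\langle\cdot,\cdot\rangle_{H\otimes h^k}\,dV,
\]
then the Bergman kernel is
\[
K^H_k(x,y)=\sum_i s_i(x)\otimes\overline{s_i}(y).
\]
We denote by $|K_k^H(x,y)|$ its operator norm with respect to $H\otimes h^k$.

Near the diagonal, $K_k^H$ is described by the expansions of Tian \cite{Tian}, Catlin \cite{Cat}, Zelditch \cite{Z}, Dai, Liu, and Ma \cite{DLM}, and Berman, Berndtsson, and Sj\"ostrand \cite{BBS}. At distance $O(k^{-1/2})$, its norm is asymptotic to a multiple of $k^ne^{-kd(x,y)^2/2}$ for all smooth data. At larger distances the regularity of the data matters. Suppose that $G$ is the trivial line bundle. For real analytic data,
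\begin{equation}\label{eq: analytic}
|K_k(x,y)|\le Ck^ne^{-ckd(x,y)^2}
\end{equation}
by the work of Christ \cite{C1,C2} and Hezari and Xu \cite{HX}; see \cite{RSV} for the finer structure of the kernel. For smooth data, Christ \cite{C1,C2} proved that the kernel is $O(e^{-A\sqrt{k\log k}})$ away from the diagonal for every $A$, and that this rate is optimal. The intermediate regularity classes are treated in \cite{HX}.

Zelditch asked which behavior is typical, and whether properties of $h$ can be read from the rate of decay (see \cite{C2}). He conjectured that decay like $e^{-ck}$ away from the diagonal forces $h$ to be real analytic, even if it holds only along an arbitrarily sparse sequence of values of $k$ (see \cite{C3}). Christ \cite{C3} proved a local form of this for uniformly convex weights on $\C^n$ that depend only on $\re z$: exponential decay on $U\times U$ along some sequence implies that the weight is analytic on $U$. Analyticity also enters the study of higher rank kernels. Kim \cite{K} obtained the expansion for symmetric powers of a Griffiths-positive bundle on a curve from a Gaussian bound for a local model kernel, constructed from a real analytic metric.

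Now suppose that $r\ge 2$, and give the set of smooth Hermitian metrics on $G$ the $C^\infty$ topology. We say that a property holds for a \emph{generic} $H$ if it holds on a dense $G_\delta$ subset. Our main theorem gives \eqref{eq: analytic} along a subsequence with no condition on $h$ beyond smoothness and positivity.

\begin{thm}\label{thm: Main}
Suppose that $r\ge2$. Let $h$ be any smooth positive metric on $L$, let $x_0\in X$, and let $0<\theta<1$. There are a neighborhood $U$ of $x_0$ and $d_0>0$ such that, for a generic $H$, the estimate
\begin{equation}\label{eq: main}
|K_k^H(x,y)|\le k^{n+1}\exp\Big(-\frac{\theta k}{2}\min\{d(x,y),d_0\}^2\Big)\qquad\text{for all }x\in X,\ y\in U
\end{equation}
holds for infinitely many $k$.
\end{thm}

The value $\theta=1$ corresponds to the flat model. On abelian varieties the estimate can be made global.

\begin{thm}\label{thm: abelian}
Let $X$ be an abelian variety, let $L$ be ample, let $G$ be trivial of rank $r\ge2$, and let $0<\theta<1$. If $h$ is smooth and sufficiently $C^2$-close to a metric with translation invariant curvature, then Theorem \ref{thm: Main} holds with $U=X$.
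\end{thm}

In particular, the higher rank analogue of the conjecture for sparse sequences fails at every point at once.

\begin{cor}\label{cor: nowhere}
Let $X$, $L$, $G$ be as in Theorem \ref{thm: abelian}. There are smooth, nowhere analytic metrics $h$ and $H$, with $h$ positive, and $c>0$ such that $|K_k^H(x,y)|\le k^{n+1}e^{-ckd(x,y)^2}$ on $X\times X$ for infinitely many $k$.
\end{cor}

Finally, the result extends to some of the bundles considered in \cite{K}.

\begin{cor}\label{cor: Sym}
Let $(E,h)$ be projectively flat and Griffiths-positive; for instance, let $X$ be a curve and let $h$ be any smooth Griffiths-positive metric conformal to a Hermitian-Einstein metric. Define $d$ using the scalar curvature form of $h$. Then Theorem \ref{thm: Main} holds with $G\otimes\Sym^kE$ in place of $G\otimes L^k$.
\end{cor}

The sequence of values of $k$ depends on $H$ and, in Theorem \ref{thm: Main}, on $U$. We make no claim for all large $k$, and our method does not apply when $r=1$.

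To prove Theorem \ref{thm: Main}, we will show that for each large $k$ a small perturbation of $H$ cancels the slowly decaying part of the kernel. We start from an analytic weight on $\C^n$ and move it towards $h^k$ by applying operators $B$ such that both $B$ and $B^{-1}$ are finite sums of short translations. Such operators transform the weight and the Bergman kernel by exact formulas. In rank at least two there are many of them, namely the products of elementary matrices. By Whitehead's lemma \cite{Mi}, these products realize commutators, and commutators of quantized flows can change the phase of the weight arbitrarily. The errors are removed by an iteration in the manner of Moser \cite{Mo}. We also use contour deformation as in \cite{Sj,BBS}, the majorants of Nagumo \cite{Na}, and the Gaussian approximation of Baouendi and Treves \cite{BT}. The last of these is carried out in Appendix A.

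\section{Analytic Weights}

In Sections 2--6 we work with periodic weights on $\C^n$. In this section, we will prove a version of \eqref{eq: analytic} with explicit dependence on the width of analyticity.

Fix a lattice $\Gamma\subset\C^n$ and $r\ge2$. Let $d\lambda$ be Lebesgue measure and write $z\cdot\zeta=\sum z_j\zeta_j$. We identify $\C^n$ with $\{\zeta=\bar z\}\subset\C^{2n}$ and set
\[
\Omega_\sigma=\{(z,\zeta)\in\C^{2n}:|\zeta-\bar z|<\sigma\}.
\]
A scalar or matrix-valued function is \emph{periodic} if it is invariant under $(z,\zeta)\mapsto(z+\gamma,\zeta+\bar\gamma)$ for $\gamma\in\Gamma$, and \emph{real} if its values on $\C^n$ are Hermitian. We write $\|g\|_m$ for the $C^m$ norm on $\C^n$, and $|\nabla^2g|$ for the largest second derivative in $(z,\zeta)$ or $(z,\bar z)$.

For $k\ge1$, let $\cH$ be the space of entire functions $u:\C^n\to\C^r$ with $\int|u|^2e^{-k|z|^2}d\lambda<\infty$. A continuous, periodic, positive definite $r\times r$ matrix function $F$ defines the inner product
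\[
(u,v)_F=\int_{\C^n}v^*Fu\,e^{-k|z|^2}d\lambda
\]
on $\cH$. Its Bergman kernel is $K_F(x,y)=\sum u_i(x)u_i(y)^*$, where $\{u_i\}$ is an orthonormal basis. For a real periodic function $\varphi$ we put
\[
|u|_\varphi(z)=|u(z)|e^{-k(|z|^2+\varphi(z))/2},\qquad
|K|_\varphi(x,y)=\|K(x,y)\|e^{-k(|x|^2+\varphi(x)+|y|^2+\varphi(y))/2}.
\]

We will shift contours as follows. If $f(z,\zeta)$ is holomorphic and $b\in\C^n$, then the $t$-derivative of $f(z,\bar z+tb)$ is its derivative in $\bar z$ in the direction $b$. So $\int f(z,\bar z+tb)\,d\lambda$ is independent of $t$, provided that $f$ and its first derivatives are uniformly integrable on these contours.

\begin{prop}\label{prop: Gaussian}
There are $\eps_1,\kappa,C_0>0$, depending only on $n$, with the following property. Let $0<\sigma\le1$ and $0<\eps\le\eps_1$. Let $\Phi$ and $R$ be real, periodic and holomorphic on $\Omega_\sigma$, with $\Phi$ scalar, $|\nabla^2\Phi|\le\eps$ and $\|R\|\le\eps_1$. Then $F=e^{-k\Phi}(\Id+R)$ satisfies
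\[
|K_F|_\Phi(x,y)\le C_0k^n\exp\Big(-\big(\tfrac12-C_0\eps\big)k\min\{|x-y|,\kappa\sigma\}^2\Big).
\]
\end{prop}

\begin{proof}
Choose $\kappa>0$ and a smooth, concave, nondecreasing function $q$ on $[0,\infty)$ such that $q(s)=s$ for $s\le\kappa^2$, $q$ is constant for $s\ge1/100$, and $|sq''(s)|\le1/100$. This is possible because $\int_0 ds/s$ diverges. We will fix $C_0$ below and take $\eps_1\le 1/(2C_0)$. Fix $y$ and put
\[
\beta=\tfrac12-C_0\eps,\qquad \tau(z)=\beta\sigma^2q(|z-y|^2/\sigma^2).
\]
Then $\beta\min\{|z-y|,\kappa\sigma\}^2\le\tau\le\beta|z-y|^2$ and $|\nabla\tau|\le\min\{|z-y|,\sigma/10\}$, and the real Hessian of $\tau$ is at least $-1/50$.

Let $v$ be a unit vector and $u=K_F(\cdot,y)v\,e^{-k(|y|^2+\Phi(y))/2}$. Then
\begin{equation}\label{eq: reproducing}
|(u,f)_F|\le|f|_\Phi(y)\qquad\text{for all }f\in\cH.
\end{equation}
Since $|u|_\Phi$ tends to zero at infinity and $\tau$ is bounded, $|u|_\Phi e^{k\tau}$ has a maximum point $x$. It suffices to bound this maximum by $C_0k^n$.

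Translate $x$ to the origin, and absorb the affine part of $z\cdot\zeta+\Phi$ at $x$ into the frame. The weight becomes $e^{-k\psi}(\Id+R)$, where $\psi-z\cdot\zeta$ vanishes to second order at $0$ and has second derivatives at most $\eps$ on $\Omega_\sigma$. Define $\xi\in\C^n$ by $\re(\xi\cdot z)=-d\tau_0(z)$, so that $|\xi|\le\min\{|y|,\sigma/10\}$. By maximality,
\[
u(z)=|u(0)|\,e^{k\xi\cdot z}\,V(z),\qquad |V(0)|=1,\qquad |V(z)|\le e^{3k|z|^2/5}.
\]
The contraction principle gives $b$ with $\partial_z\psi(0,b)=\xi$ and $|b|\le2|\xi|$. Put $\gamma=\partial_\zeta\psi(0,b)$, so that $|\gamma|\le C\eps|y|$. Taylor's formula at $(0,b)$ gives
\[
\xi\cdot z+\gamma\cdot(\bar z+b)-\psi(z,\bar z+b)=c_0-|z|^2+O(\eps|z|^2),
\]
where $c_0$ is a constant with $|c_0|\le C\eps|y|^2$. Take $f(z)=e^{k\bar\gamma\cdot z}V(0)$ and shift the contour in $(u,f)_F$ to $\zeta=\bar z+b$. We get
\[
(u,f)_F=|u(0)|\,e^{kc_0}\int V(0)^*\big(\Id+R(z,\bar z+b)\big)V(z)\,e^{-k|z|^2+O(\eps k|z|^2)}\,d\lambda.
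\]
By the mean value property and the bound on $V$, the integral is $(\pi/k)^n(1+O(\eps_1))$. On the other hand, the right side of \eqref{eq: reproducing} is at most $\exp(-(\frac12-C\eps)k|y|^2)$. Hence, for small $\eps_1$,
\[
|u(0)|e^{k\tau(0)}\le Ck^n\exp\big((\beta-\tfrac12+C\eps)k|y|^2\big),
\]
where $C$ depends only on $n$. We take $C_0=C$.
\end{proof}

\section{Shift Operators}

In this section, we will introduce an algebra of operators on $\cH$ whose action on weights is given by an exact formula.

Let $\Gamma^*$ be the lattice of all $p\in\C^n$ for which $e_p(z,\zeta)=e^{i(\bar p\cdot z+p\cdot\zeta)}$ is periodic. For $p\in\Gamma^*$, define
\[
W_pu(z)=e^{i\bar p\cdot(z+ip/k)}\,u(z+ip/k).
\]
A direct computation gives
\begin{equation}\label{eq: Weyl}
W_pW_q=e^{\bar p\cdot q/k}\,W_{p+q},\qquad |W_pu|_0(z)=e^{-|p|^2/2k}\,|u|_0(z+ip/k).
\end{equation}
Let $\cR$ be the algebra of finite linear combinations of the $W_p$. For a trigonometric polynomial $a=\sum a_pe_p$ we set $\Op(a)=\sum a_pW_p$. The \emph{degree} of $a$ or of $\Op(a)$ is the largest $|p|$ that occurs. By \eqref{eq: Weyl}, $W_p$ is invertible in $\cR$ and
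\begin{equation}\label{eq: conjugation}
W_p\Op(a)W_p^{-1}=\Op\big(a(\,\cdot+(ip/k,\overline{ip}/k))\big).
\end{equation}

For holomorphic $F$ on a strip, define
\[
\cW_pF=e_p\,F(z-ip/k,\zeta),\qquad \overline{\cW}_pF=e_{-p}\,F(z,\zeta+i\bar p/k).
\]
To $A=\sum a_pW_p$ we associate $\cA=\sum a_p\cW_p$ and $\overline\cA=\sum\bar a_p\overline\cW_p$. The maps $A\mapsto\cA$ and $A\mapsto\overline\cA$ reverse products, and their images commute. For $B=(B_{ij})\in M_r(\cR)$, we put
\[
(F^B)_{ij}=\sum_{l,m}\overline\cB_{li}\,\cB_{mj}\,F_{lm}.
\]
If $F$ is real and periodic, then so is $F^B$.

\begin{lem}\label{lem: transform}
Let $F$ be real, periodic and holomorphic on $\Omega_\sigma$, and let $B\in M_r(\cR)$ have degree less than $k\sigma/4$. Then $(Bu,Bv)_F=(u,v)_{F^B}$. If $B$ is invertible in $M_r(\cR)$ and both $F$ and $F^B$ are positive definite on $\C^n$, then $K_{F^B}$ is obtained by applying $B^{-1}$ to $K_F$ in each variable.
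\end{lem}

\begin{proof}
In $(W_pu,v)_F$, replace $z$ by $z-ip/k$ and keep $\bar z$ fixed. This shift of contour is allowed by \eqref{eq: Weyl}, and it gives $(u,v)_{\cW_pF}$. The second argument is treated in the same way. Finally, $B^{-1}$ sends an orthonormal basis for $F$ to an orthonormal basis for $F^B$.
\end{proof}

From now until the end of Section 5, $\cF$ is a bounded subset of $C^\infty(\C^n/\Gamma,\R)$ whose elements satisfy $|\nabla^2\varphi|\le\eps_2$, where $\eps_2>0$ is small and depends only on $n$. We fix $\varphi\in\cF$. Constants $C$ depend only on $n$, $r$, $\Gamma$ and $\cF$, unless a further dependence is indicated. Let
\[
\Lambda=\{(z,\bar z+\partial_z\varphi(z)):z\in\C^n\}\subset\C^{2n}.
\]
We identify functions on $\Lambda$ with functions of $z$. Choose a basis $p_1,\dots,p_{2n}$ of $\Gamma^*$, and let $\partial_\nu$ be the holomorphic derivative on $\C^{2n}$ along $v_\nu=(ip_\nu,\overline{ip_\nu})$. The next proposition is proved in Appendix A.

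\begin{prop}\label{prop: approximation}
For $M\ge1$ and $0<\mu<1$, there is a linear map $P$ from smooth periodic functions on $\Lambda$ to trigonometric polynomials of degree at most $C\mu^{-2}$ with the following properties.
\begin{enumerate}
\item $|Pg|\le C_M\|g\|_0$ within distance $\mu$ of $\Lambda$, and $|Pg|\le C_M\|g\|_0\exp(C\mu^{-2}\dist(\cdot,\Lambda))$ on $\C^{2n}$.
\item $|Pg-g|\le C_M\mu^M\|g\|_M$ on $\Lambda$.
\item $Pg=c_g+\sum_\nu\partial_\nu Pg_\nu$ for a constant $c_g$ and smooth periodic $g_\nu$ with $|c_g|,\|g_\nu\|_0\le C\|g\|_0$.
\end{enumerate}
Moreover, trigonometric polynomials restrict to a dense subspace of $C^\infty(\Lambda/\Gamma)$.
\end{prop}

We now fix the parameters of one step of the construction. Let $N\ge100$ be an integer, let $\sigma>0$ be small in terms of $N$, and let
\begin{equation}\label{eq: parameters}
\begin{gathered}
\delta=\sigma^N,\qquad k\ge\delta^{-2/3},\qquad \mu=\sigma^{21/20},\qquad\sigma'=\sigma^{11/10},\qquad\sigma''=(16n+4)\sigma',\\
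\eta=\sigma^5,\qquad\alpha=\sigma^{-1}\delta^{2/3},\qquad T=\eta/\alpha,\qquad\rho=\sigma^{-3}/k,\qquad D=\lceil k\eta\rceil.
\end{gathered}
\end{equation}
Note that $k\rho^2\le1$, $D\rho\le2\sigma^2$, $T\ge\sigma^{-60}$, and $\sigma^2\ll\sigma''\ll\mu\ll\sigma$. Let $\Phi$ be scalar, real, periodic and holomorphic on $\Omega_\sigma$, with
\begin{equation}\label{eq: Phi}
|\nabla^2\Phi|\le1,\qquad\|\varphi-\Phi\|_0\le\delta.
\end{equation}
Then $|\Phi|,|\nabla\Phi|\le C$ on $\Omega_\sigma$, and $\|\varphi-\Phi\|_1\le C\delta^{1/2}$ by interpolation.

\begin{defn}
A trigonometric polynomial $a(z,\zeta)$ is \emph{admissible} if its degree is at most $\sigma^{-5/2}$ and $|\partial_\zeta^\gamma a|\le\alpha\,\sigma^{-5|\gamma|/2}$ within distance $\mu/4$ of $\Lambda$ for every multi-index $\gamma$.
\end{defn}

\begin{lem}\label{lem: bounds}
Let $a$ be admissible and $A=\Op(a)$.
\begin{enumerate}
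\item For $x=(z,\zeta)\in\Omega_{\sigma''}$, there is a measure $m_x$ on $\{|w|\le\rho\}$, with total variation at most $C\alpha$ and integral $a(z,\zeta+\partial_z\Phi(x))$, such that
\[
\cA F(x)=\int F(z+w,\zeta)\,e^{k\partial_z\Phi(x)\cdot w}\,dm_x(w)
\]
whenever $F(z+w,\zeta)$ is holomorphic near $|w|\le\rho$.
\item If $\rho<t\le\sigma''$, then $\sup_{\Omega_{t-\rho}}|e^{k\Phi}\cA F|\le C\alpha\sup_{\Omega_t}|e^{k\Phi}F|$.
\item $e^{k\Phi}\cA e^{-k\Phi}=a(z,\zeta+\partial_z\Phi)+O(\alpha k\rho^2)$ on $\Omega_{\sigma''}$.
\item For entire $u$, $|Au|_\varphi(z)\le C\alpha\sup_{|w|\le\rho}|u|_\varphi(z+w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\xi=\partial_z\Phi(x)$. The point $(z,\zeta+\xi)$ is within $C\sigma''+C\delta^{1/2}<\mu/4$ of $\Lambda$. We have
\[
\cA F(x)=\sum_\gamma\frac{(-1/k)^{|\gamma|}}{\gamma!}\,\partial_\zeta^\gamma a(z,\zeta+\xi)\;\partial_w^\gamma\big[e^{k\xi\cdot w}F(z+w,\zeta)\big]_{w=0},
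\]
because for $a=e_p$ this is Taylor's series evaluated at $w=-ip/k$. Insert Cauchy's formula on the polydisk of radius $\rho/\sqrt n$. The term of index $\gamma$ is a measure of total variation at most $\alpha(n\sigma)^{|\gamma|/2}$, and only the term $\gamma=0$ has nonzero integral. This proves (1). Statements (2) and (3) follow because $k(\Phi(z+w,\zeta)-\Phi(x)-\xi\cdot w)=O(k\rho^2)$.

For (4), put $\zeta=\bar z+\partial_z\varphi(z)$. In the same way,
\[
Au(z)=\sum_\gamma\frac{k^{-|\gamma|}}{\gamma!}\,\partial_w^\gamma\big[\partial_\zeta^\gamma a(z+w,\zeta)\,e^{-k\zeta\cdot w}u(z+w)\big]_{w=0}.
\]
We apply Cauchy's estimate and use $|z+w|^2+\varphi(z+w)=|z|^2+\varphi(z)+2\re(\zeta\cdot w)+O(\rho^2)$.
\end{proof}

The reflection $F(z,\zeta)\mapsto\overline{F(\bar\zeta,\bar z)}$ of scalar functions fixes $\Phi$ and exchanges $\cA$ and $\overline\cA$. So every estimate for $\cA$ has a counterpart for $\overline\cA$.

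\section{Phase}

In this section, we will show that formal exponentials of admissible operators change the phase $\Phi$ in a controlled way. We use a formal variable $s$, and $\equiv$ denotes congruence modulo $s^{D+1}$.

\begin{lem}\label{lem: phase}
Let $a$ be admissible, $A=\Op(a)$, and $0<t\le\sigma''-2\sigma'$. Let $\Psi$ be periodic and holomorphic on $\Omega_{t+2\sigma'}$ with $|\Psi-\Phi|\le\sigma^{9/2}$. Define $\Psi_1,\dots,\Psi_D$ by
\[
e^{sk\cA}e^{-k\Psi}\equiv\exp\Big(-k\Big(\Psi+\sum_{m=1}^Ds^m\Psi_m\Big)\Big).
\]
Then $\sum_{m=1}^D|\Psi_m|T^m\le C\eta$ on $\Omega_t$. The same holds for $\overline\cA$.
\end{lem}

\begin{proof}
By Cauchy's estimate, $|\nabla(\Psi-\Phi)|\le\sigma^3=1/(k\rho)$ on $\Omega_{t+\sigma'}$. For $x=(z,\zeta)$ write $d_x=t+\sigma'-|\zeta-\bar z|$ and $x+w=(z+w,\zeta)$. The series $\Psi(s)=\Psi+\sum s^m\Psi_m$ satisfies $\partial_s\Psi(s)=-e^{k\Psi(s)}\cA e^{-k\Psi(s)}$ to the order considered. By Lemma \ref{lem: bounds}(1), $(m+1)\Psi_{m+1}(x)$ is the coefficient of $s^m$ in
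\begin{equation}\label{eq: recursion}
-\int E_x(w)\exp\Big(-k\sum_{j\ge1}s^j\big(\Psi_j(x+w)-\Psi_j(x)\big)\Big)dm_x(w),
\end{equation}
where $E_x(w)=\exp(-k(\Psi(x+w)-\Psi(x)-\partial_z\Phi(x)\cdot w))$. If $d_x\ge4\rho$, then $|E_x|\le C$, so the measure $E_x\,m_x$ has total variation at most $C_1\alpha$.

Let $b(s)=\sum_{m\ge1}b_ms^m$ be the formal solution of
\[
b(s)=C_1\alpha s\exp\big(4ek\rho\,b(s)\big).
\]
We claim that
\begin{equation}\label{eq: Nagumo}
|\Psi_m(x)|\le\frac{b_m}m\,d_x^{1-m}\qquad\text{whenever }d_x\ge4m\rho.
\end{equation}
This is clear for $m=1$. Assume it up to $m$, and let $d_x\ge4(m+1)\rho$, $|w|\le\rho$ and $j\le m$. If $x'$ differs only in the $z$ variable, and by at most $d_x/(2j+2)$, from a point of the segment $[x,x+w]$, then
\[
d_{x'}\ge d_x\Big(1-\frac3{4(j+1)}\Big)\ge4j\rho.
\]
Hence $|\Psi_j(x')|\le e\,(b_j/j)\,d_x^{1-j}$, and Cauchy's estimate gives $|\Psi_j(x+w)-\Psi_j(x)|\le4e\rho\,b_jd_x^{-j}$. Substituting in \eqref{eq: recursion}, we find $(m+1)|\Psi_{m+1}(x)|\le b_{m+1}d_x^{-m}$. This proves the claim.

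By Lagrange inversion,
\[
b_m=C_1\alpha\,\frac{m^{m-1}}{m!}\,(4eC_1\alpha k\rho)^{m-1}\le C\alpha(C\alpha\sigma^{-3})^{m-1}.
\]
On $\Omega_t$ we have $d_x\ge\sigma'\ge4D\rho$. So \eqref{eq: Nagumo} gives $|\Psi_m|T^m\le C\eta(C\eta\sigma^{-3}/\sigma')^{m-1}=C\eta(C\sigma^{9/10})^{m-1}$.
\end{proof}

When an operator is a power series in $s$, we form $F^{B(s)}$ by treating $s$ as real.

\begin{prop}\label{prop: phase}
Let $a^{(1)},\dots,a^{(4n)}$ be admissible, let $|c|\le\alpha$, and let $U(s)=e^{skc}\prod_ie^{sk\Op(a^{(i)})}$. There is a polynomial $\Phi(s)=\Phi+\sum_{m=1}^Ds^m\Phi_m$, whose coefficients are real, periodic and holomorphic on $\Omega_{2\sigma'}$, such that
\[
(e^{-k\Phi}\Id)^{U(s)\Id}\equiv e^{-k\Phi(s)}\Id\qquad\text{and}\qquad|\Phi_m|\le C\eta T^{-m}.
\]
On $\C^n$,
\begin{equation}\label{eq: first order}
\Phi_1=-2\re\Big(c+\sum_ia^{(i)}(z,\bar z+\partial_z\Phi)\Big)+O(\alpha k\rho^2).
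\end{equation}
\end{prop}

\begin{proof}
We must apply $8n$ exponentials to $e^{-k\Phi}$, half of them in $z$ and half in $\zeta$. Suppose that those applied so far give a result congruent to $e^{-k\Psi(s)}$, where $\Psi(s)$ is holomorphic in $|s|<T$ and $|\Psi(s)-\Phi|\le C\eta$. We apply Lemma \ref{lem: phase} with $\Psi=\Psi(s)$ for each fixed $s$. The resulting coefficients $\Psi_m(s)$ are holomorphic in $s$, and $\Psi(s)+\sum s^m\Psi_m(s)$ has the same properties for one more exponential. Each application costs $2\sigma'$ in width. The factor $e^{skc}$ adds $-2s\re c$ to the phase.

Let $\Phi(s)$ be the Taylor polynomial of degree $D$ of the final phase. The bounds on $\Phi_m$ are Cauchy's estimates. The coefficients are real because $(e^{-k\Phi}\Id)^{U(s)\Id}$ has real coefficients. Formula \eqref{eq: first order} follows from the coefficient of $s$ and Lemma \ref{lem: bounds}(3).
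\end{proof}

\section{Construction of Invertible Operators}

In this section, we will replace $U(s)$ by an operator that is invertible in $M_r(\cR)$. This is where we use $r\ge2$.

\begin{prop}\label{prop: step}
For each $N\ge100$ there is $\sigma(N)>0$ with the following property. Assume \eqref{eq: parameters} and \eqref{eq: Phi} with $\sigma\le\sigma(N)$. Let $F=e^{-k\Phi}(\Id+R)$, where $R$ is real, periodic and holomorphic on $\Omega_\sigma$ with $\|R\|\le\exp(-k\sigma^{24/5})$. Then there is an invertible $B\in M_r(\cR)$ of degree at most $Ck\sigma^2$ such that $F^B=e^{-k\Phi'}(\Id+R')$, where $\Phi'$ and $R'$ are real, periodic and holomorphic on $\Omega_{2\sigma'}$ and satisfy the following.
\begin{enumerate}
\item $|\Phi'-\Phi|\le\delta^{1/2}$ on $\Omega_{2\sigma'}$.
\item $\|\varphi-\Phi'\|_0\le\delta^{5/4}$.
\item $\|R'\|\le\exp(-k(\sigma')^{24/5})$ on $\Omega_{2\sigma'}$.
\item $|B^{-1}u|_\varphi(z)\le e^{Ck\sigma^5}\sup_{|w|\le C\sigma^2}|u|_\varphi(z+w)$ for all entire $u$.
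\end{enumerate}
\end{prop}

\begin{proof}
\emph{The symbols.} Apply Proposition \ref{prop: approximation} with $M=30N$ to $g=\varphi-\Phi$. Put
\[
\ell=\lceil k\delta^{1/3}\rceil/k\in[\delta^{1/3},2\delta^{1/3}],\qquad c=-\frac{c_g}2,\qquad a_\nu=-\frac{Pg_\nu}{2\ell},\qquad a_\nu^+=a_\nu(\,\cdot+\ell v_\nu).
\]
We take $\sigma(N)$ so small that $|a_\nu|\le\alpha$ within distance $\mu$ of $\Lambda$. Let $(z,\zeta)$ be within $\mu/2$ of $\Lambda$. Proposition \ref{prop: approximation}(1) gives $|a_\nu(z,\zeta+\zeta')|\le\alpha\exp(C\mu^{-2}|\zeta'|)$ for all $\zeta'$. Cauchy's estimate with radii $\gamma_j\mu^2$ then gives $|\partial_\zeta^\gamma a_\nu(z,\zeta)|\le\alpha(C\mu^{-2})^{|\gamma|}$. Since $\ell\ll\mu$, both $a_\nu$ and $a^+_\nu$ are admissible. By \eqref{eq: conjugation},
\[
\Op(a_\nu^+)=V_\nu\Op(a_\nu)V_\nu^{-1},\qquad\text{where }V_\nu=W_{k\ell p_\nu}.
\]
Define
\[
U(s)=e^{skc}\prod_{\nu=1}^{2n}e^{sk\Op(a_\nu^+)}e^{-sk\Op(a_\nu)}.
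\]
Let $\Phi(s)$ be given by Proposition \ref{prop: phase}, and let $\Phi'=\Phi(1)$. Then $|\Phi'-\Phi|\le C\alpha$, which proves (1).

\emph{The new phase.} By Taylor's formula and Proposition \ref{prop: approximation}(3),
\[
c+\sum_\nu(a_\nu^+-a_\nu)=-\tfrac12Pg+O(\alpha\ell^2\mu^{-2})
\]
within distance $\mu/4$ of $\Lambda$. The value of $Pg$ at $(z,\bar z+\partial_z\Phi)$ differs from its value at the point of $\Lambda$ over $z$ by at most $C\sigma^{-1}\mu^{-1}\delta^{3/2}$. Also $\alpha k\rho^2\le\sigma^{-7}\delta^{4/3}$ and $\sum_{m\ge2}|\Phi_m|\le C\eta T^{-2}=C\sigma^{-7}\delta^{4/3}$. So \eqref{eq: first order} yields
\[
\varphi-\Phi'=g-\re\,(Pg)|_\Lambda+O(\sigma^{-7}\delta^{4/3})\qquad\text{on }\C^n.
\]
Cauchy's estimate gives $\|g\|_M\le C_M\sigma^{-M}$. By Proposition \ref{prop: approximation}(2), the first two terms contribute at most $C_M(\mu/\sigma)^M=C_M\delta^{3/2}$. Since $N\ge100$, this proves (2).

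\emph{The operator.} Let $X_\nu(s)$ be the Taylor polynomial of degree $D$ of $e^{sk\Op(a_\nu)}$, and let
\[
Y_\nu(s)=\begin{pmatrix}1&X_\nu(s)\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-X_\nu(-s)&1\end{pmatrix}\begin{pmatrix}1&X_\nu(s)\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
This is invertible in $M_2(\cR)$ for every $s\in\C$. Since $X_\nu(s)X_\nu(-s)\equiv X_\nu(-s)X_\nu(s)\equiv1$, multiplying out gives
\[
Y_\nu(s)\equiv\diag\big(e^{sk\Op(a_\nu)},e^{-sk\Op(a_\nu)}\big).
\]
Therefore the invertible matrix $Z_\nu(s)=\diag(V_\nu,1)\,Y_\nu(s)\,\diag(V_\nu^{-1},1)\,Y_\nu(-s)$ satisfies
\[
Z_\nu(s)\equiv\diag\big(e^{sk\Op(a^+_\nu)}e^{-sk\Op(a_\nu)},\,1\big).
\]
For each $i\in\{1,\dots,r\}$, choose $i'\ne i$ and let $\prod_\nu Z_\nu(s)$ act on the components $(i,i')$. Let $B(s)$ be the product of these $r$ matrices and the scalar $e^{skc}$. Then $B(s)$ is invertible and
\begin{equation}\label{eq: congruence}
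B(s)\equiv U(s)\Id.
\end{equation}
We set $B=B(1)$. Both $B(s)$ and its inverse are products of a bounded number of matrices with entries $0$, $\pm1$, $e^{\pm skc}$, $\pm X_\nu(\pm s)$ or $V_\nu^{\pm1}$. Their degree is at most $Ck(D\rho+\ell)\le Ck\sigma^2$.

\emph{The estimates.} Let $|s|\le T$. By Lemma \ref{lem: bounds}(4), $X_\nu(s)$ enlarges $|u|_\varphi$ by a factor of at most $\sum_m(Ck\alpha T)^m/m!=e^{Ck\eta}$, with the supremum taken over a ball of radius $D\rho$. By \eqref{eq: Weyl}, $V_\nu^{\pm1}$ costs a factor $e^{Ck\ell}\le e^{k\eta}$ and a shift of length $C\ell$. This proves (4).

The same count, with Lemma \ref{lem: bounds}(2) and $|\nabla\Phi|\le C$, shows that
\begin{equation}\label{eq: crude}
\sup_{\Omega_{2\sigma'}}\big\|e^{k\Phi}F_1^{B(s)}\big\|\le e^{Ck\eta}\sup_{\Omega_{\sigma''}}\big\|e^{k\Phi}F_1\big\|
\end{equation}
for any holomorphic $F_1$ and $|s|\le T$. Here $F_1^{B(s)}$ is extended holomorphically from real $s$. Consider
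\[
\Delta(s)=e^{k\Phi}\Big((e^{-k\Phi}\Id)^{B(s)}-e^{-k\Phi(s)}\Id\Big).
\]
By \eqref{eq: crude} and Proposition \ref{prop: phase}, $\|\Delta(s)\|\le e^{Ck\eta}$ on $\Omega_{2\sigma'}$ for $|s|\le T/2$. By \eqref{eq: congruence}, $\Delta\equiv0$. The Schwarz lemma gives $\|\Delta(1)\|\le e^{Ck\eta}(2/T)^D$. Applying \eqref{eq: crude} also to $F_1=e^{-k\Phi}R$, we obtain
\[
\|R'\|\le e^{Ck\eta}\Big((2/T)^{k\eta}+\exp(-k\sigma^{24/5})\Big)\le2e^{-k\sigma^5}.
\]
Since $(\sigma')^{24/5}\ll\sigma^5$ and $k\sigma^5$ is large, this proves (3).
\end{proof}

\section{Periodic Weights}

In this section, we will iterate Proposition \ref{prop: step} to reach an arbitrary smooth periodic weight.

\begin{thm}\label{thm: periodic}
Let $r\ge2$ and $0<\theta<1$. There is $\eps>0$, depending only on $n$ and $\theta$, with the following property. For every smooth real periodic $\varphi$ with $|\nabla^2\varphi|\le\eps$, there is $d_1>0$ such that the following holds. Let $H$ be a smooth, periodic, positive definite $r\times r$ matrix function, and let $\mathcal N$ be a $C^\infty$ neighborhood of $H$ among such functions. Then there is a constant $A$ such that, for all large $k$, some $H_k\in\mathcal N$ satisfies
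\begin{equation}\label{eq: periodic}
|K_{e^{-k\varphi}H_k}|_\varphi(x,y)\le Ak^n\exp\Big(-\frac{\theta k}2\min\{|x-y|,d_1\}^2\Big)\qquad\text{for all }x,y\in\C^n.
\end{equation}
\end{thm}

The essential point is that $d_1$ does not depend on $H$ or $\mathcal N$.

\begin{proof}
Choose $\eps$ with $4\eps\le\min\{\eps_1,\eps_2,1\}$ and $\frac12-4C_0\eps>\frac\theta2$. Let
\[
\cF=\{\varphi+\psi:\psi\text{ real and periodic},\ |\nabla^2\psi|\le\eps,\ \|\psi\|_m\le(m!)^2\text{ for all }m\}.
\]
By density, we may assume that $H$ is real analytic. Then
\[
\varphi_k=\varphi-\frac1{rk}\log\det H
\]
belongs to $\cF$ for all large $k$.

\emph{The iteration.} Let $\sigma_0\le\sigma(100)$ be small and $\sigma_{j+1}=\sigma_j^{11/10}$. Choose integers $N_j\to\infty$ with $N_0=100$, $N_j\le N_{j+1}\le N_j+1$ and $\sigma_j\le\sigma(N_j)$. Put $\delta_j=\sigma_j^{N_j}$, so that $\delta_{j+1}\ge\delta_j^{5/4}$. These choices depend only on $\cF$ and $\theta$. Let $J$ be the first index with $\delta_J\le k^{-3/2}$. For large $k$ we have $\sigma_J\ge k^{-1/50}$.

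Let $\Phi^0$ be the partial Fourier sum of $\varphi_k$ over $|p|\le\sigma_0^{-1/2}$. For small $\sigma_0$, we have $\|\varphi_k-\Phi^0\|_0\le\delta_0$, and $|\nabla^2\Phi^0|\le3\eps$ on $\Omega_{\sigma_0}$. Start from $F_0=e^{-k\Phi^0}\Id$ and apply Proposition \ref{prop: step} with target $\varphi_k$ for $j=0,\dots,J-1$. We obtain
\[
F_{j+1}=F_j^{B_j},\qquad F_j=e^{-k\Phi^j}(\Id+R_j),\qquad\|\varphi_k-\Phi^j\|_0\le\delta_j,\qquad\|R_j\|\le\exp(-k\sigma_j^{24/5}).
\]
Indeed, Proposition \ref{prop: step}(1) and Cauchy's estimate bound the derivatives of order $m$ of $\Phi^{j+1}-\Phi^j$ on $\Omega_{\sigma_{j+1}}$ by $C_m\delta_j^{1/2}\sigma_{j+1}^{-m}$. Summing over $j$ gives $|\nabla^2\Phi^j|\le4\eps$ on $\Omega_{\sigma_j}$ when $\sigma_0$ is small, so the induction continues. Since $N_j\to\infty$, it also shows that each derivative of $\Phi^J$ is bounded on $\Omega_{\sigma_J}$ independently of $k$. By interpolation with $\|\varphi_k-\Phi^J\|_0\le k^{-3/2}$,
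\begin{equation}\label{eq: convergence}
k(\varphi_k-\Phi^J)\to0\quad\text{in }C^\infty(\C^n/\Gamma).
\end{equation}
Moreover, all derivatives of $R_J$ tend to zero uniformly on $\Omega_{\sigma_J/2}$.

\emph{The kernel of $F_J$.} Put $d_1=\kappa\sigma_0$ and $d_*=\min\{|x-y|,d_1\}$. Let $j\le J$ be the largest index with $\kappa\sigma_j\ge d_*$. If $j=J$, we apply Proposition \ref{prop: Gaussian} to $F_J$. If $j<J$, then $d_*>\kappa\sigma_j^{11/10}$. In this case we use Lemma \ref{lem: transform} and Proposition \ref{prop: step}(4) for $B_j,\dots,B_{J-1}$, and then Proposition \ref{prop: Gaussian} for $F_j$:
\begin{align*}
|K_{F_J}|_{\varphi_k}(x,y)&\le e^{Ck\sigma_j^5}\sup_{|x'-x|,|y'-y|\le C\sigma_j^2}|K_{F_j}|_{\Phi^j}(x',y')\\
&\le C_0k^n\exp\Big(Ck\sigma_j^5-\big(\tfrac12-4C_0\eps\big)k(d_*-C\sigma_j^2)^2\Big).
\end{align*}
Here $\sigma_j^2\le C\sigma_0^{9/10}d_*$ and $\sigma_j^5\le C\sigma_0d_*^2$. So, if $\sigma_0$ is small, in both cases
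\begin{equation}\label{eq: FJ}
|K_{F_J}|_{\varphi_k}(x,y)\le Ck^ne^{-\theta kd_*^2/2}.
\end{equation}

\emph{The matrix part.} Write $H=(\det H)^{1/r}Q^*Q$, where $Q$ is upper triangular with positive diagonal and determinant $1$. The identity defining $Y_\nu$ above, applied to scalar functions, expresses $\diag(f,f^{-1})$ as a product of elementary matrices. Hence $Q=\prod_i(\Id+c_iE_i)$, where the $E_i$ are off-diagonal matrix units and the $c_i$ are smooth and periodic. By the last statement of Proposition \ref{prop: approximation}, there are trigonometric polynomials $a_i$ such that
\[
\widetilde Q=\prod_i\big(\Id+a_i(z,\bar z+\partial_z\varphi)E_i\big)
\]
has the property that $(\det H)^{1/r}\widetilde Q^*\widetilde Q$ lies in the interior of $\mathcal N$. Let
\[
B=\prod_i(\Id+\Op(a_i)E_i),\qquad H_k=e^{k\varphi}F_J^B.
\]
The operators $B^{\pm1}$ involve a fixed finite set of $W_p$. By \eqref{eq: Weyl}, their coefficients converge to those of the corresponding commutative products. For fixed $p$ and $q$, the bounds on the derivatives of $\Phi^J$ and $R_J$, together with \eqref{eq: convergence}, give
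\[
e^{k\varphi_k}\,\overline\cW_q\cW_pF_J\to\overline{e_q(z,\bar z+\partial_z\varphi)}\;e_p(z,\bar z+\partial_z\varphi)\,\Id\quad\text{in }C^\infty(\C^n/\Gamma).
\]
Thus $H_k\to(\det H)^{1/r}\widetilde Q^*\widetilde Q$, and $H_k\in\mathcal N$ for large $k$. Finally, $B^{-1}$ enlarges $|u|_\varphi$ by a bounded factor and shifts points by $O(1/k)$. So \eqref{eq: periodic} follows from \eqref{eq: FJ} and Lemma \ref{lem: transform}.
\end{proof}

\section{Global Bergman Kernels}

In this section, we will transfer Theorem \ref{thm: periodic} to $X$. We use H\"ormander's estimate in the following form (\cite{D}, Chapter VIII). Suppose that the curvature is at least $ck$, either for a scalar weight on $\C^n$ or, in the sense of Nakano, for a bundle on $X$, and that $k$ is large. Then every $\dbar$-closed $(0,1)$-form $f$ in $L^2$ equals $\dbar g$ with $\|g\|^2\le Ck^{-1}\|f\|^2$. We may apply this with a fixed metric on $G$, since all the metrics below are uniformly equivalent. We also use the sub-mean value inequality $|u(x)|^2\le Ck^n\|u\|^2_{L^2(B(x,k^{-1/2}))}$ for local holomorphic sections, where the norms include the weight.

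Let $B_t$ denote the coordinate ball of radius $t$. Fix a cutoff function $\chi$ that is supported in $B_{4t}$ and equals $1$ on $B_{3t}$.

\begin{lem}\label{lem: locality}
Suppose that, in holomorphic coordinates and frames on $B_{4t}\subset X$, we have
\[
H\otimes h^k\,dV=e^{-k(|z|^2+\varphi)}H'\,d\lambda,
\]
where $\varphi$ and $H'$ are periodic, $\varphi$ is as in Theorem \ref{thm: periodic}, and $K'=K_{e^{-k\varphi}H'}$ satisfies the bound \eqref{eq: periodic}. Then, for large $k$,
\[
|K_k^H(x,y)-\chi(x)K'(x,y)|\le A'e^{-ck}\qquad\text{for all }x\in X,\ y\in B_t.
\]
Here $c>0$ is independent of $H$ and $H'$, and $A'$ depends on them only through $A$ and their upper and lower bounds.
\end{lem}

\begin{proof}
Let $v$ be a unit vector, and put $v_y=v\,e^{-k(|y|^2+\varphi(y))/2}$ and $f=K'(\cdot,y)v_y$. Choose a smooth $\tau\ge0$ on $\C^n$ with small Hessian that vanishes on the support of $\nabla\chi$, is at least $\tau_0>0$ on $B_{2t}$, and grows linearly at infinity.

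Let $u\in H^0(X,G\otimes L^k)$ have norm $1$. By H\"ormander's estimate on $\C^n$, there is $g$ with $\dbar g=u\,\dbar\chi$ and $\int|g|_\varphi^2e^{k\tau}d\lambda\le C$. Since $\chi u-g\in\cH$,
\[
(u,\chi f)=v_y^*\big(u(y)-g(y)\big)+(g,f)_{e^{-k\varphi}H'}.
\]
The function $g$ is holomorphic on $B_{2t}$, so $|g|_\varphi(y)\le Ck^{n/2}e^{-k\tau_0/2}$. The square of the last term is at most $C\int|f|_\varphi^2e^{-k\tau}d\lambda$. This integral is exponentially small, on $B_{2t}$ because $\tau\ge\tau_0$ and outside $B_{2t}$ by \eqref{eq: periodic}. Therefore the Bergman projection of $\chi f$ on $X$ differs from $K_k^H(\cdot,y)v_y$ by $O(e^{-ck})$ in $L^2$.

By \eqref{eq: periodic}, $\dbar(\chi f)=O(e^{-ck})$. So, by H\"ormander's estimate on $X$, the section $\chi f$ differs from its Bergman projection by $O(e^{-ck})$. Hence $\|K_k^H(\cdot,y)v_y-\chi f\|=O(e^{-ck})$. On $B_{2t}$ we apply the sub-mean value inequality to this difference. Elsewhere $\chi f$ is exponentially small, and we apply the inequality to $K_k^H(\cdot,y)v_y$.
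\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Main}]
Fix $\theta<\theta'<1$, and let $\eps$ be given by Theorem \ref{thm: periodic} for $\theta'$. Choose coordinates and frames at $x_0$ such that $h=e^{-\phi}$ with $\phi=|z|^2+O(|z|^3)$. Cut off $\phi-|z|^2$ between radii $5t$ and $6t$, and extend it periodically with respect to $\mathbb Z^n+i\mathbb Z^n$. This gives $\varphi$ with $|\nabla^2\varphi|=O(t)$. We fix $t$ so small that $|\nabla^2\varphi|\le\eps$ and $\theta\,d(x,y)^2\le\theta'|x-y|^2$ on $B_{4t}$. Let $U=B_{t/2}$.

Let $H$ be any metric on $G$. Extend the matrix of $H\,dV/d\lambda$ from $B_{5t}$ to a periodic positive definite function $\widehat H$. For all large $k$, Theorem \ref{thm: periodic} provides $\widehat H_k$, as close to $\widehat H$ as we wish, that satisfies \eqref{eq: periodic} with $\theta'$. Multiply $(\widehat H_k-\widehat H)\,d\lambda/dV$ by a fixed cutoff function that is supported in $B_{5t}$ and equals $1$ on $B_{4t}$, and add the result to $H$. We obtain a metric on $G$ in any prescribed neighborhood of $H$, and Lemma \ref{lem: locality} applies to it.

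Choose $d_0>0$ with $d_0\le d_1$ and $d_0^2\le c$. This choice is independent of $H$. For large $k$, the new metric satisfies \eqref{eq: main} with strict inequality on $X\times\overline U$, since the extra factor $k$ absorbs all constants.

For $m\ge1$, let $\mathcal O_m$ be the set of metrics for which this strict inequality holds for some $k\ge m$. We have shown that $\mathcal O_m$ is dense. It is open because, for fixed $k$, the kernel depends continuously on $H$. The metrics on $G$ form an open subset of a Fr\'echet space, so $\bigcap_m\mathcal O_m$ is a dense $G_\delta$ set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: abelian}]
Write $X=\C^n/\Gamma$ in linear coordinates in which the pullback of $(L,h)$ is the trivial bundle with weight $e^{-|z|^2-\varphi}$. Here $\varphi$ is periodic and small in $C^2$. The matrix of $H\,dV/d\lambda$ is periodic, so the perturbations given by Theorem \ref{thm: periodic} define metrics on $G$ without any cutoff. Lemma \ref{lem: locality} applies to the same perturbation on each ball of a finite cover of $X$. We conclude as in the previous proof.
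\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: nowhere}]
For a coordinate ball and $m\ge1$, the metrics whose derivatives satisfy $|\partial^\gamma H|\le m^{|\gamma|+1}\gamma!$ on that ball form a closed set with empty interior. So a generic metric, on $G$ or on $L$, is nowhere analytic. Choose such an $h$ in the neighborhood allowed by Theorem \ref{thm: abelian}, and then choose a generic $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: Sym}]
A projectively flat metric has the form $e^{-\phi}\Id$ in a suitable local holomorphic frame. So $G\otimes\Sym^kE$ is locally an orthogonal sum of copies of $G\otimes L^k$, where $L$ is the trivial line bundle with metric $e^{-\phi}$. We use $K'\otimes\Id$ as the model kernel. The curvature of $\Sym^kE$ is $k\,\partial\dbar\phi\otimes\Id$. Hence the constants in H\"ormander's estimate and in the sub-mean value inequality are independent of its rank, and the proofs of Lemma \ref{lem: locality} and Theorem \ref{thm: Main} apply unchanged.
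\end{proof}

\appendix

\section{Proof of Proposition \ref{prop: approximation}}

We use the coordinates $x=\big(\frac{z+\zeta}2,\frac{z-\zeta}{2i}\big)$ on $\C^{2n}$, in which $\C^n$ becomes $\R^{2n}$. Write $x^2=\sum x_j^2$ and $dx=dx_1\wedge\dots\wedge dx_{2n}$. If $\eps_2$ is small, then $\Lambda$ is a periodic Lipschitz graph over $\R^{2n}$, and $\re(x-x')^2\ge\frac9{10}|x-x'|^2$ for $x,x'\in\Lambda$.

Choose a polynomial $Q$ such that $f(x)=Q(x)e^{-x^2}$ has integral $1$ over $\R^{2n}$ and vanishing moments of orders $1,\dots,M-1$. Put $f_\mu(x)=\mu^{-2n}f(x/\mu)$ and
\[
P_0g(x)=\int_\Lambda f_\mu(x-x')\,g(x')\,dx'.
\]
This function is entire and periodic. If $x_0$ is a point of $\Lambda$ nearest to $x$, then $\re(x-x')^2\ge\frac12|x_0-x'|^2-C|x-x_0|^2$ for all $x'\in\Lambda$. Hence
\begin{equation}\label{eq: P0}
|P_0g(x)|\le C_M\|g\|_0\exp\big(C\mu^{-2}\dist(x,\Lambda)^2\big).
\end{equation}

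Let $x\in\Lambda$. The parametrization of $\Lambda$ has an invertible complex Jacobian. Inverting its Taylor series, we find a holomorphic polynomial $g_x$ of degree less than $M$ such that $g_x(x)=g(x)$ and
\[
|g(x')-g_x(x')|\le C_M\|g\|_M|x'-x|^M\qquad\text{for }x'\in\Lambda.
\]
By Stokes' theorem, the integral of $f_\mu(x-x')g_x(x')\,dx'$ over $\Lambda$ equals its integral over $x+\R^{2n}$, which is $g(x)$. So (2) holds for $P_0$. The same argument gives $P_01=1$.

Next, let $c_g=\int_{\Lambda/\Gamma}g\,dx\big/\int_{\Lambda/\Gamma}dx$. The form $(g-c_g)\,dx$ is exact on the torus $\Lambda/\Gamma$. The gradient of the flat Green function is integrable, so there is a smooth primitive bounded by $C\|g\|_0$. The contractions $\iota_{v_\nu}dx$ restrict to a frame for the $(2n-1)$-forms on $\Lambda$, so we can write this primitive as $\sum_\nu g_\nu\,\iota_{v_\nu}dx$. Integration by parts gives
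\[
P_0g=c_g+\sum_\nu\partial_\nu P_0g_\nu.
\]

Let $Pg$ be the partial Fourier sum of $P_0g$ over $|p|\le C'\mu^{-2}$. Truncation commutes with $\partial_\nu$ and fixes constants, so (3) holds. Choose a strip $\{|\im x|\le t\}$ that contains the unit neighborhood of $\Lambda$. By \eqref{eq: P0}, $|P_0g|\le C_M\|g\|_0e^{C\mu^{-2}}$ on $\{|\im x|\le t+1\}$. If $C'$ is large, the resulting decay of the Fourier coefficients gives
\[
|Pg-P_0g|\le C_M\|g\|_0e^{-\mu^{-2}}\qquad\text{for }|\im x|\le t.
\]
This proves (2), and it proves (1) where $\dist(x,\Lambda)\le1$. Where $\dist(x,\Lambda)\ge1$, the bound on the degree gives $|Pg|\le C_M\|g\|_0\exp(C\mu^{-2}(1+|\im x|))$, which implies (1).

Finally, fix $g$ and $m$, and take $M=2m+2$. By (1) and Cauchy's estimate, the restriction of $Pg$ to $\Lambda$ is $O(\mu^{-2m})$ in $C^{2m}$. Interpolating with (2), we get $\|Pg-g\|_m=O(\mu)$ on $\Lambda$. This proves the density statement. \qed

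\begin{thebibliography}{DLM}

\bibitem[BT]{BT} M. S. Baouendi and F. Treves, \emph{A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. (2) \textbf{113} (1981), 387--421.

\bibitem[BBS]{BBS} R. Berman, B. Berndtsson, and J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem[Cat]{Cat} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in Analysis and Geometry in Several Complex Variables, Birkh\"auser, 1999, 1--23.

\bibitem[C1]{C1} M. Christ, \emph{Slow off-diagonal decay for Szeg\H{o} kernels associated to smooth Hermitian line bundles}, Contemp. Math. \textbf{320} (2003), 77--89.

\bibitem[C2]{C2} M. Christ, \emph{Upper bounds for Bergman kernels associated to positive line bundles with smooth Hermitian metrics}, arXiv:1308.0062.

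\bibitem[C3]{C3} M. Christ, \emph{Off-diagonal decay of Bergman kernels: on a conjecture of Zelditch}, arXiv:1308.5644.

\bibitem[DLM]{DLM} X. Dai, K. Liu, and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41.

\bibitem[D]{D} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem[HX]{HX} H. Hezari and H. Xu, \emph{Quantitative upper bounds for Bergman kernels associated to smooth K\"ahler potentials}, arXiv:1807.00204.

\bibitem[K]{K} S. Kim, \emph{Higher rank Bergman kernels on compact Riemann surfaces}, arXiv:2505.12241.

\bibitem[Mi]{Mi} J. Milnor, \emph{Introduction to Algebraic $K$-Theory}, Ann. of Math. Stud. 72, Princeton University Press, 1971.

\bibitem[Mo]{Mo} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations, I}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 265--315.

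\bibitem[Na]{Na} M. Nagumo, \emph{\"Uber das Anfangswertproblem partieller Differentialgleichungen}, Japan. J. Math. \textbf{18} (1942), 41--47.

\bibitem[RSV]{RSV} O. Rouby, J. Sj\"ostrand, and S. V\~u Ng\d{o}c, \emph{Analytic Bergman operators in the semiclassical limit}, Duke Math. J. \textbf{169} (2020), 3033--3097.

\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem[T]{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem[Z]{Z} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no. 6, 317--331.

\end{thebibliography}

\end{document}
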